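# Almost-Stable Cuts and Other Packing Problems: Approximation Schemes Single-Exponential in Pathwidth

Claude

*Autonomous unpublished manuscript*

## Abstract

Many problems are W[1]-hard parameterized by treewidth because their dynamic programs keep a large counter for each vertex of a bag. Rounding the counters gives, for width $w$, an algorithm with parameter dependence $(w/\varepsilon)^{O(w)}$. It finds a solution of at most optimal cost and exceeds each capacity by a factor of at most $1+\varepsilon$. This is the known bound for almost-stable minimum cuts, capacitated domination and covering, bounded degree deletion and graph balancing.

We show that the factor $w^{O(w)}$ is not needed. For every dynamic program with packing constraints, at most $k$ of which are active at a time, we give deterministic schemes with the same guarantee. The dependence is $(1/\varepsilon)^{O(k)}$ if the program runs along a path, and $(\log k/\varepsilon)^{O(k)}$ if it runs along a tree. The first bound is optimal unless FPT = W[1].

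All the problems above therefore have schemes with dependence $(1/\varepsilon)^{O(\mathrm{pw})}$ and $(\log \mathrm{tw}/\varepsilon)^{O(\mathrm{tw})}$. We also obtain dependence $(1/\varepsilon)^{O(m)}$ for makespan on $m$ unrelated machines, and a polynomial-time scheme for shortest paths with logarithmically many budgets. Both algorithms tabulate the positions of a game in which one player builds a solution and the other audits the counters.

## 1 Introduction

A cut of an edge-weighted graph is *stable* if each vertex has at least half of its incident weight in the cut. Lampis [L26] studied Min Stable Cut, which asks for a lightest stable cut. He showed that it is weakly NP-hard on trees, and W[1]-hard parameterized by pathwidth even without weights. He also showed that a small relaxation restores tractability. Call a cut *$\varepsilon$-almost stable* if each vertex has at least a $(1-\varepsilon)/2$ fraction of its weight in the cut. Such a cut, no heavier than the lightest stable cut, can be found in time $(\mathrm{tw}/\varepsilon)^{O(\mathrm{tw})}$ times a polynomial [L26, Theorem 14].

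That algorithm applies a general method from [L14], which is a standard route to approximation schemes for problems that are W[1]-hard for graph widths. One runs the usual dynamic program, but stores each counter as a power of $1+\delta$, where $\delta\approx\varepsilon/\log n$. The table has size $(\log n/\varepsilon)^{O(w)}$, which is at most $(w/\varepsilon)^{O(w)}n^{O(1)}$. The same bound results for path decompositions.

For fixed $\varepsilon$, only a constant number of bits of each final counter value matter. The method stores many more, because the errors of many additions must stay small for all $n$ counters together. We ask whether this extra precision, and with it the factor $w^{O(w)}$, is really necessary.

**Our results.** We work with an abstract problem, Budgeted Labeling, which describes a dynamic program with packing constraints. Its width $k$ is the largest number of constraints active at one node. All our algorithms are deterministic. They return a solution of cost at most the optimum that exceeds each capacity by a factor of at most $1+\varepsilon$. We omit polynomial factors in this list.

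- For programs along a path, the running time is $(1/\varepsilon)^{O(k)}$ (Theorem 1).
- For programs along a tree, it is $(\log k/\varepsilon)^{O(k)}$ (Theorem 5). For fixed $\varepsilon$, this improves $2^{O(k\log k)}$ to $2^{O(k\log\log k)}$. We do not reach a single-exponential bound for trees.
- Both bounds apply to Min Stable Cut, Bounded Degree Deletion, Capacitated Vertex Cover, Capacitated Dominating Set and Graph Balancing (Corollary 11). For fixed $\varepsilon$ and pathwidth $O(\log n)$, the time drops from $n^{O(\log\log n)}$ to polynomial.
- The path algorithm takes time $(1/\varepsilon)^{O(m)}$ for makespan on $m$ unrelated machines, and $(1/\varepsilon)^{O(k)}$ for shortest paths with $k$ budgets (Corollary 12).
- Unless FPT = W[1], neither the dependence on $k$ nor the dependence on $\varepsilon$ in Theorem 1 can be improved, apart from the constant in the exponent (Theorem 13).

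Randomized rounding at constant precision faces two obstacles. A dynamic program compares exponentially many solutions, so it may select one on which the coins were lucky. Moreover, even for a fixed solution, some of the $n$ counters will be badly wrong.

We overcome the first obstacle with a game in which each coin is tossed only after the relevant part of the solution has been chosen. We overcome the second by letting two opposing players demand extra precision for individual counters. Each player may demand $O(k+\log n)$ extra bits at a time. The players can remember the exact values, but the position of the game does not record them, and only positions are tabulated.

On trees the game must separate into independent subgames, and we use a different mechanism. We divide the counters into small groups. Once a group has very little load in a piece of the tree, its constraints there are replaced by one weighted sum, with weights chosen by the opposing player.

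**Related work.** The closest works are [L14] and [L26]. The former introduced rounded counters for graph widths, with both randomized rounding and balanced decompositions, and treats the four other graph problems listed above. Dreier, Ganian and Hamm [DGH23] extended this approach to a logic. Their theorem covers more kinds of constraints, with dependence $(1/\varepsilon)^{f(|\varphi|,w)}$ for a computable function $f$.

Bamas, Li and Rohwedder [BLR25] add arbitrarily many packing constraints to a dynamic program. They obtain polylogarithmic violation in quasi-polynomial time, as Li, Xu and Zhang [LXZ24] did for robust paths. Schemes for a fixed number of path objectives go back to Warburton [W87]. For unrelated machines, Jansen and Porkolab [JP01] give time $n(m/\varepsilon)^{O(m)}$. In all earlier $(1+\varepsilon)$-schemes for these two problems that we know of, the base of the exponential grows with the parameter or with the input size.

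Several of our ingredients are classical:

- randomized counters [M78];
- competing provers with a small-space verifier [FS92], and stochastic games [C92];
- special treatment of constraints that come close to violation [B91];
- pessimistic estimators [R88], and multiplicative weights for packing [PST95, Y95];
- rounding monotone functions to few steps [HKMOS09];
- splitting trees into pieces with small boundary [BH98].

Our contribution is the two games and their analyses.

## 2 Definitions – Preliminaries

We refer to [CFK+15] for tree and path decompositions and for parameterized complexity. Logarithms are base 2, and a *subtree* is a nonempty connected set of nodes. An instance of **Budgeted Labeling** consists of the following.

- A tree $T$ with $n$ nodes and maximum degree at most 3.
- For each node $t$, a list $O_t$ of *options*. An option $o$ has an integer cost $w(o)\ge0$ and assigns a *state*, an arbitrary string, to each edge of $T$ at $t$.
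- A set of *counters*. Counter $j$ has a subtree $T_j$ as its *support*, and we put $J_t=\{j:t\in T_j\}$. Each option $o\in O_t$ places a rational *load* $\ell_j(o)\ge0$ on each $j\in J_t$.

A *solution* $x$ selects an option at each node, so that adjacent nodes assign the same state to their common edge. Its cost $w(x)$ and loads $\ell_j(x)$ are the sums over the selected options. It is *feasible* if $\ell_j(x)\le1$ for every $j$. Let $\mathrm{OPT}$ be the least cost of a feasible solution, or $\infty$ if there is none.

The *width* is $k=\max_t|J_t|$, and $I$ denotes the length of the input, with numbers in binary. The total number of counters is unrestricted.

An *$\varepsilon$-approximation* either reports correctly that no feasible solution exists, or returns a solution $y$ with

$$w(y)\le \mathrm{OPT}\qquad\text{and}\qquad \ell_j(y)\le1+\varepsilon\ \text{ for all } j .$$

We assume $k\ge2$ and $0<\varepsilon\le1/2$. We delete every option that has a load above 1.

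## 3 Budgeted Labeling on Paths

**Theorem 1.** *If $T$ is a path, Budgeted Labeling has a deterministic $\varepsilon$-approximation running in time $(1/\varepsilon)^{O(k)}I^{O(1)}$.*

We define a game between two players, Builder and Auditor, with random moves by Nature. We then give one rule for requesting precision, which either player can follow. When Builder follows it, a feasible solution is unlikely to be rejected. When Auditor follows it, every accepted solution is almost feasible.

### 3.1 The Game

Let the nodes be $t_1,\dots,t_n$ in order, and write $J_i=J_{t_i}$. Put

$$\gamma=\frac1{\lceil 12/\varepsilon\rceil},\qquad \eta_p=\gamma^2\,4^{-p}\quad(p=0,1,2,\dots),\qquad \Lambda=2k+\lceil\log 8n\rceil .$$

Each counter $j$ has a stored value $S_j$ and two integer *levels* $a_j,b_j$, all initially 0. Round $i$ has three steps.

1. Builder selects an option $o\in O_{t_i}$ that agrees with the previous option. She may raise any of the levels $a_j$ with $j\in J_i$, subject to $\sum_{j\in J_i}a_j\le\Lambda$.
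2. Auditor may raise any of the levels $b_j$ with $j\in J_i$, subject to $\sum_{j\in J_i}b_j\le\Lambda$.
3. Independently for each $j\in J_i$, Nature rounds $\ell_j(o)$ up or down to an adjacent multiple $\xi_j$ of $\eta_{\max(a_j,b_j)}$, so that $\mathbb E\,\xi_j=\ell_j(o)$. Then $\xi_j$ is added to $S_j$.

Leaving the levels unchanged is always legal, because supports are intervals. Builder loses if she has no option to select, if some $S_j$ exceeds $1+\varepsilon/2$, or if her total cost exceeds a given budget $B$.

The *position* before round $i$ consists of the state of the edge $t_{i-1}t_i$ and the triples $(S_j,a_j,b_j)$ for $j\in J_{i-1}\cap J_i$. There is one initial position $\pi_1$ and one final position. We treat the remaining budget separately.

### 3.2 Monitoring the Errors

The following quantities depend on the whole history and are not part of the position. For each counter keep its true load $X_j$, a recent error $r_j$, and a requested level $p_j$, all initially 0.

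After round $i$, for each $j\in J_i$, add $\ell_j(o)$ to $X_j$ and add $\xi_j-\ell_j(o)$ to $r_j$. If now $r_j^2\ge4\eta_{p_j}$, *promote* $j$: increase $p_j$ by one and reset $r_j$ to 0. Define

$$\Psi_j=2^{p_j}\Big(4-X_j+\frac{r_j^2}{\eta_{p_j}}\Big),\qquad U=2^{-\Lambda}\sum_{i=1}^n\ \prod_{j\in J_i}\Psi_j .$$

Initially $U\le2^{-\Lambda}n4^k\le1/8$. Call round $i$ *careful* if $\max(a_j,b_j)\ge p_j$ for all $j\in J_i$ when Nature moves.

**Lemma 2.** *Suppose that Builder has not lost before the current round, and that this round and all earlier ones are careful. Then:*

1. *after the round, $|S_j-X_j|\le\varepsilon/2$ and $\Psi_j\ge2^{p_j}$ for every $j$, whatever Nature does;*
2. *the expected value of $U$ after Nature's move is at most its value before.*

*Proof.* Between rounds we have $|r_j|<2\sqrt{\eta_{p_j}}$. A careful round changes $r_j$ by less than $\eta_{p_j}\le\sqrt{\eta_{p_j}}$. Now $S_j-X_j$ is the current value of $r_j$ plus the values discarded at promotions, and there is at most one such term for each level. Hence

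$$|S_j-X_j|\le\sum_{p\ge0}3\sqrt{\eta_p}=6\gamma\le\varepsilon/2 .$$

Before the round, $S_j\le1+\varepsilon/2$, so $X_j\le2$. After it, $X_j\le3$, which gives $\Psi_j\ge2^{p_j}$.

For the second claim, rounding a number $\ell\ge 0$ to an adjacent multiple of $\eta$ without bias has variance at most $\eta\ell$. So, before promotions, the expected increase of $r_j^2/\eta_{p_j}$ is at most $\ell_j(o)$. This is offset by the increase of $X_j$.

A promotion from level $p$ does not increase $\Psi_j$, since

$$2^{p+1}(4-X_j)\le2^p(4-X_j+4)\le2^p\big(4-X_j+r_j^2/\eta_p\big).$$

Thus no $\Psi_j$ increases in expectation. Given the history and the players' moves, the new values $\Psi_j$ are positive and independent. Therefore none of the products in $U$ increases in expectation. ∎

A player *monitors* by setting her or his levels to $p_j$ in every round. One monitoring player is enough to make all rounds careful. **Monitoring is legal as long as $U<1$.** Indeed, the $p_j$ never decrease, and $U<1$ implies $2^{\sum_{j\in J_i}p_j}\le\prod_{j\in J_i}\Psi_j<2^\Lambda$.

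### 3.3 The Algorithm

We compute an upper estimate $F_i(\pi,B)$ of Builder's losing probability from position $\pi$ before round $i$, with remaining integer budget $B$. Let $F_{n+1}$ be 0 if $B\ge0$ and 1 otherwise. Let $F_i(\pi,B)$ be

$$\min_{o,\,a}\ \max_b\ \mathbb E\big[F_{i+1}(\pi',B-w(o))\big],$$

rounded up to a multiple of $1/(8n)$. Here $\pi'$ is the next position. An outcome in which some $S_j$ exceeds $1+\varepsilon/2$ has value 1, and so does an empty minimum.

**Lemma 3.** *All the functions $F_i(\pi,\cdot)$ can be computed in time $(1/\varepsilon)^{O(k)}I^{O(1)}$.*

*Proof.* Each player has at most $\binom{\Lambda+k}{k}\le2^{\Lambda+k}$ level vectors. Levels never decrease, so $S_j$ is a multiple of $\eta_{\max(a_j,b_j)}$. In a position that is not lost, it therefore takes at most $2\gamma^{-2}4^{a_j+b_j}$ values. The number of positions in one round is at most

$$I\cdot4^{\Lambda+k}\cdot(2/\gamma^2)^k\,4^{2\Lambda}=(1/\varepsilon)^{O(k)}I^{O(1)} .$$

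From each position there are at most $I\cdot4^{\Lambda+k}2^k$ combinations of moves and outcomes.

Each $F_i(\pi,\cdot)$ is nonincreasing and has at most $8n$ jumps, so we store it as a list of jumps. A jump can occur only at a jump of some $F_{i+1}(\pi',\cdot)$ shifted by some $w(o)$. It suffices to evaluate the recurrence at these points. ∎

**Lemma 4.** *If a feasible solution exists, then $F_1(\pi_1,\mathrm{OPT})\le1/4$.*

*Proof.* Let Builder follow an optimal feasible solution $x$, and let her monitor as long as $U<1$. Let $B_i$ be the cost of $x$ on $t_i,\dots,t_n$. We claim that every history of this play that reaches round $i$, in position $\pi$, satisfies

$$F_i(\pi,B_i)\le U+\frac{n+1-i}{8n}.$$

We use backward induction on $i$. The claim is clear if $i=n+1$ or $U\ge1$. Otherwise Builder's move is legal, and the round is careful whatever Auditor does. By Lemma 2(1), every outcome has $S_j\le X_j+\varepsilon/2\le1+\varepsilon/2$, so Builder does not lose in this round. Apply the induction hypothesis to each outcome, take expectations using Lemma 2(2), and add $1/(8n)$ for the rounding.

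For $i=1$ the bound is at most $1/8+1/8$. ∎

*Proof of Theorem 1.* Compute the table, and find the least $B$ with $F_1(\pi_1,B)\le1/4$. If there is none, report infeasibility, which is correct by Lemma 4. Otherwise $B\le\mathrm{OPT}$.

We now simulate one play with budget $B$, maintaining the invariant $F+U\le3/8$. Here $F$ is the table entry for the current position and remaining budget. The invariant holds initially.

In each round, Builder makes a move attaining the minimum in the recurrence. Auditor monitors, which is legal since $U<1$. Over Nature's move, neither $F$ nor $U$ increases in expectation. Hence one of the at most $2^k$ outcomes preserves the invariant. We find it by enumeration and let Nature choose it.

Since $U\ge0$, we always have $F<1$, so Builder never loses. The selected options form a solution of cost at most $B$. All rounds were careful, so each load satisfies $X_j\le S_j+\varepsilon/2\le1+\varepsilon$. ∎

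## 4 Budgeted Labeling on Trees

**Theorem 5.** *Budgeted Labeling has a deterministic $\varepsilon$-approximation running in time $(\log k/\varepsilon)^{O(k)}I^{O(1)}$.*

We will split the tree recursively and divide the counters into groups. Put

$$\beta=\frac1{\lceil20/\varepsilon\rceil},\qquad K=k+\lceil\log n\rceil+\frac1\beta,\qquad h=1+\frac{\log n}{\log K}\le K .$$

For $O(\log K)$ levels of the recursion, the counters of a group are tracked individually. So few roundings require only low precision. After these levels, the group has tiny load in each remaining piece, and we track just one weighted sum of its counters.

That sum must be precise, because it survives to the bottom of the recursion. We can afford this because only $O(h)$ groups are active at once, and $K^{O(h)}$ is polynomial in $K$ and $n$.

### 4.1 Groups and Clusters

**Lemma 6.** *In polynomial time we can partition the counters into groups, and give each group $G$ a subtree $T_G$, such that:*

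- *$|G|\le K^2$;*
- *$T_j\subseteq T_G$ for all $j\in G$;*
- *every node lies in $T_G$ for at most $h$ groups.*

*Proof.* Every subtree $S$ contains a set $Y$ of at most $K$ nodes such that each component of $S-Y$ has at most $|S|/K$ nodes. To find it, root $S$. Repeatedly add to $Y$ a deepest node with more than $|S|/K$ remaining descendants, counting itself, and remove these descendants.

Start with $S=T$. Form a group $G$ from the counters whose support lies in $S$ and meets $Y$, and set $T_G=S$. Recurse on the components of $S-Y$. Each group has at most $kK$ counters. The subtrees at one level of the recursion are disjoint, and there are at most $h$ levels. ∎

A *cluster* is a subtree with at most two edges of $T$ leaving it. There are $O(n^2)$ clusters. A *split* of a cluster $P$ is a set $Z\subseteq P$ of one or two nodes such that all components of $P-Z$ are clusters. These components are the *parts* of the split, and there are at most five.

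**Lemma 7.** *For any nonnegative weights on its nodes, a cluster has a split in which each part has at most half of its weight.*

*Proof.* Remove a weighted centroid. At most one resulting component $C$ has three leaving edges, and the others have at most two. If $C$ exists, also remove the median of the endpoints of these three edges in $C$. Each resulting piece of $C$ has one edge to the median and at most one of the three edges. ∎

A counter or group is *open* in $P$ if its subtree, $T_j$ or $T_G$, meets $P$ but is not contained in $P$. Such a subtree contains a leaving edge of $P$. Hence at most $2k$ counters and at most $2h$ groups are open in $P$. If a counter is open, then so is its group. Anything open in a part of a split of $P$ is either open in $P$ or has a subtree that meets $Z$.

Now split $T$ recursively until no nodes remain, giving $T$ depth 0. This produces at most $n$ clusters. The *age* of a group at $P$ is the number of clusters, from $T$ down to $P$ inclusive, in which the group is open.

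### 4.2 The Game

Set

$$\alpha=K^2,\qquad R=4K^4,\qquad\theta=\frac1{64K^8},\qquad D=1+\lfloor\log_{3/2}(24K^3n)\rfloor .$$

Let $A=O(\log K)$ be the least integer with $24K^3(2/3)^A\le\theta$.

Write $\Gamma(\rho,\delta)=\{\rho(1+\delta)^i:i=0,1,\dots\}\cap(0,2]$. Rounding a number $s\in[0,1]$ up to this grid gives a value between $s$ and $(1+\delta)s+\rho$. We use three grids.

| Quantity | Grid | Parameters | Size |
|---|---|---|---|
| claims | $\Gamma(\rho,\delta)$ | $\rho=\beta5^{-A-1}$, $\delta=\beta/A$ | $O(\log^2K/\beta)$ |
| weights | $\Gamma(1/R,\beta)$ | | $O(\log K/\beta)$ |
| accounts | $\Gamma(\rho',\delta')$ | $\rho'=\beta\rho/(6nR)$, $\delta'=\beta/D$ | $K^{O(1)}$ |

A *position* consists of a cluster $P$, a depth below $D$, and states for the edges leaving $P$. It also records one of the following for each group $G$ open in $P$.

- If $G$ is *young*: its age, which is below $A$, and a claim $c_j$ for each $j\in G$ open in $P$.
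- If $G$ is *old*: an account $z_G$, and a weight $\lambda_j$ for each $j\in G$ open in $P$. In this case no counter of $G$ may have its support inside $P$.

The initial position is $T$ at depth 0, with no other data.

Builder moves by choosing a split $Z$, and options on $Z$ that agree with each other and with the given states. This fixes the boundary states of all parts. The parts have depth one greater than $P$, and this depth must be below $D$. Let $\ell_j(Z)$ be the load of the chosen options on $j$. Builder also handles each group $G$ that is open in $P$ or whose subtree meets $Z$, as follows.

**If $G$ is young or has age 0.** Consider each $j\in G$ that is open in $P$ or whose support meets $Z$. Take $c_j=1$ if $j$ is not open in $P$. Builder chooses a claim $c_j(P')$ for each part $P'$ meeting $T_j$, subject to

$$\ell_j(Z)+\sum_{P'}c_j(P')\le(1+\delta)c_j+5\rho. \tag{1}$$

In each part meeting $T_G$, the age of $G$ increases by one.

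**If $G$ is old.** The weights are inherited. Builder chooses an account $z_G(P')$ for each part $P'$ meeting $T_G$, subject to

$$\sum_{j\in G}\lambda_j\ell_j(Z)+\sum_{P'}z_G(P')\le(1+\delta')z_G+5\rho'. \tag{2}$$

**Becoming old.** A part $Q$ in which the age of $G$ reaches $A$ is a *block* of $G$. Builder's move is legal only if no counter of $G$ has its support inside $Q$, and all claims for $G$ in $Q$ are at most $2\theta$.

Auditor then chooses a weight $\lambda_j$ for each $j\in G$ open in $Q$. The claims are discarded, and $G$ becomes old in $Q$. Its account is $\sum_j\lambda_jc_j(Q)$, rounded up. This sum is at most $8k\theta\le1$.

The value of a position is

$$V=\min_{\text{Builder's moves}}\Big(\text{cost of the options on }Z+\sum_{\text{parts }P'}\ \max_{\text{Auditor's weights in }P'}V(\text{resulting position at }P')\Big),$$

where an empty minimum is $\infty$.

**Lemma 8.** *All values can be computed in time $(\log k/\varepsilon)^{O(k)}I^{O(1)}$.*

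*Proof.* There are $O(n^2DI^2)$ choices of cluster, depth and boundary states. The open groups contribute a factor $K^{O(h)}=(Kn)^{O(1)}$. The open counters contribute $(\log K/\beta)^{O(k)}$. The number of moves from a position is at most a fixed power of the product of these bounds. We evaluate positions in order of cluster size, in total time $(\log K/\beta)^{O(k)}(KI)^{O(1)}$.

If $k\ge\sqrt{\log n}$, then $\log K=O((\log k)/\varepsilon)$. Otherwise $\log K=O((\log\log n)/\varepsilon)$, and $(\log\log n)^{O(k)}=n^{O(1)}$. The bound follows in both cases. ∎

### 4.3 A Strategy for Builder

**Lemma 9.** *The initial position has value at most $\mathrm{OPT}$.*

*Proof.* Let $x$ be an optimal feasible solution, and write $x_j(P)$ for its load on $j$ inside $P$. Builder always selects the options of $x$. We first describe her splits.

Mark one node of $T_j$ for each counter $j$. Let $m_G(t)$ be the total load of $x$ on the counters of $G$ at $t$, plus the number of counters of $G$ marked at $t$. Then $m_G(T)\le2|G|\le2K^2$. For a cluster $P$ at depth $d$, give each node $t\in P$ the weight

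$$\nu_P(t)=\frac{(3/2)^d}{n}+\sum_{G\text{ open in }P}(3/2)^{\operatorname{age}(G,P)}\,m_G(t).$$

Ages keep increasing beyond $A$ in this formula. Builder splits $P$ by applying Lemma 7 to $\nu_P$.

At most $2h\le2K$ groups become open in the split, and they have age 1 in the parts. Thus each part $P'$ satisfies

$$\nu_{P'}(P')\le\tfrac32\,\nu_P(P')+\tfrac32\cdot2K\cdot2K^2\le\tfrac34\,\nu_P(P)+6K^3 .$$

Since $\nu_T(T)=1$, every cluster has $\nu_P(P)\le24K^3$. The first term of $\nu_P$ now shows that all depths are below $D$. The second shows that each block $Q$ of a group $G$ has

$$m_G(Q)\le24K^3(2/3)^A\le\theta<1 .$$

So $Q$ contains no mark of $G$, and hence no support of a counter of $G$. Also $x_j(Q)\le\theta$ for every $j\in G$.

Builder obtains each claim by rounding up $x_j(P')$. She obtains each account she chooses by rounding up $\sum_j\lambda_jx_j(P')$. Every position then satisfies

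$$c_j\ge x_j(P)\qquad\text{and}\qquad z_G\ge\sum_j\lambda_jx_j(P),$$

whatever weights Auditor chooses. These inequalities imply (1) and (2). The claims in a block are at most $(1+\delta)\theta+\rho\le2\theta$.

All her moves are therefore legal. By induction on $|P|$, each position reached has value at most the cost of $x$ inside $P$. ∎

### 4.4 A Strategy for Auditor

**Lemma 10.** *If the initial value is finite, we can construct a solution $y$ of cost at most that value with $\ell_j(y)\le1+\varepsilon$ for all $j$. This takes the time stated in Lemma 8.*

*Proof.* Let Builder play optimally according to the table. We process the parts of each split one at a time, depth first. Auditor chooses the weights for a part immediately before it is processed. Whatever he chooses, we obtain a solution $y$ whose cost is at most the initial value.

Fix a group $G$. Its blocks all have the same depth, so they are disjoint, and each is finished before the next begins. For a block $Q$, let $y_j(Q)$ be the load of $y$ on $j$ in $Q$. Put $c_j(Q)=0$ if $j$ is not open in $Q$; in that case $y_j(Q)=0$ too. Let $y_j^0$ be the load on $j$ outside the blocks of $G$.

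*Rounding errors.* Rule (1) is applied to $j$ in a tree of clusters, whose root is the last cluster containing $T_j$. This tree has at most $A$ levels and at most $5^A$ clusters. Summing (1) by induction on the number of levels gives

$$y_j^0+\sum_Qc_j(Q)\le(1+\delta)^A\,(1+5\rho\cdot5^A)\le e^{2\beta}. \tag{3}$$

Similarly, rule (2) is applied inside a block $Q$ on at most $D-1$ levels and in at most $n$ clusters. Including the rounding of the initial account, we obtain

$$\sum_j\lambda_jy_j(Q)\le(1+\delta')^D\Big(\sum_j\lambda_jc_j(Q)+6n\rho'\Big).$$

If some counter of $G$ is open in $Q$, then $\sum_j\lambda_jc_j(Q)\ge\rho/R=6n\rho'/\beta$. If none is open, both sums vanish. In either case,

$$\sum_j\lambda_jy_j(Q)\le e^{2\beta}\sum_j\lambda_jc_j(Q). \tag{4}$$

Every weight is at least $1/R$, so (4) gives $y_j(Q)\le2R\cdot8k\theta\le K^{-3}$. Put $\kappa=1+4\beta$, which is at least $e^{3\beta}$. Since $1/K\le\beta$, we have

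$$\alpha\,y_j(Q)\le\beta\qquad\text{and}\qquad\alpha\kappa\,c_j(Q)\le\beta. \tag{5}$$

*Choice of weights.* For each $j\in G$, Auditor keeps a number $u_j$, initially 1. Let $\Phi=\sum_{j\in G}u_j$. On entering a block $Q$, he chooses $\lambda_j$ by rounding up $u_j/\Phi$. On leaving it, he updates

$$u_j\leftarrow u_j\big(1+\alpha(y_j(Q)-\kappa c_j(Q))\big).$$

The numbers stay positive by (5). Omitting the argument $Q$, inequality (4) gives, before the update,

$$\sum_ju_jy_j\ \le\ \Phi\sum_j\lambda_jy_j\ \le\ e^{2\beta}\Big((1+\beta)\sum_ju_jc_j+\frac\Phi R\sum_jc_j\Big)\ \le\ \kappa\sum_ju_jc_j+\frac{2\Phi}R\sum_jc_j .$$

The update therefore multiplies $\Phi$ by at most $1+(2\alpha/R)\sum_jc_j(Q)$. By (3), the claims in all blocks of $G$ sum to at most $2K^2$. Hence, at the end,

$$\Phi\le K^2\exp(4\alpha K^2/R)=eK^2 .$$

It follows that $\ln u_j\le1+2\ln K\le K\le\alpha\beta$ for every $j\in G$.

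*Bounding the loads.* For $|s|\le\beta$ we have $\ln(1+s)\ge s-\beta|s|$. By (5), this applies to every update, so

$$\ln u_j\ge\alpha\sum_Q\big((1-\beta)y_j(Q)-(1+\beta)\kappa c_j(Q)\big).$$

Thus $(1-\beta)\sum_Qy_j(Q)\le(1+\beta)\kappa\sum_Qc_j(Q)+\beta$. Adding $y_j^0$ and using (3), we conclude that

$$\ell_j(y)\le\frac{(1+\beta)\kappa}{1-\beta}\,e^{2\beta}+2\beta\le e^{9\beta}+2\beta\le1+20\beta\le1+\varepsilon .$$

Auditor runs this strategy separately for each group. The construction visits at most $n$ positions, and all numbers are rationals of length polynomial in $I$ and $K$. ∎

*Proof of Theorem 5.* Compute the values by Lemma 8. If the initial value is infinite, report infeasibility, which is correct by Lemma 9. Otherwise apply Lemma 10. The resulting cost is at most $\mathrm{OPT}$, again by Lemma 9. ∎

## 5 Almost-Stable Cuts and Other Applications

We recall the remaining graph problems.

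- In Bounded Degree Deletion, we delete the fewest vertices so that all remaining degrees are at most a given $\Delta\ge1$.
- In Capacitated Vertex Cover and Capacitated Dominating Set, we choose the fewest vertices that cover all edges, or dominate all other vertices. A chosen vertex $v$ may serve at most $\operatorname{cap}(v)$ edges or vertices.
- In Graph Balancing, we orient edges with integer weights so as to minimize the largest weighted out-degree.

**Corollary 11.** *Given a graph with a path decomposition of width $\mathrm{pw}$, each task below can be performed deterministically in time $(1/\varepsilon)^{O(\mathrm{pw})}$ times a polynomial in the input length. Given a tree decomposition of width $\mathrm{tw}\ge2$, the factor is $(\log\mathrm{tw}/\varepsilon)^{O(\mathrm{tw})}$.*

1. *Find an $\varepsilon$-almost stable cut that is no heavier than the minimum stable cut.*
2. *For Bounded Degree Deletion, Capacitated Vertex Cover or Capacitated Dominating Set, find a solution of at most optimal size that exceeds each degree bound or capacity by a factor of at most $1+\varepsilon$, or correctly report infeasibility.*
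3. *Find a $(1+\varepsilon)$-approximate solution of Graph Balancing.*

*Proof.* By copying bags, we may assume that the decomposition tree has maximum degree at most 3. We may also assign each graph edge to a node containing both its ends, with at most one edge per node. A path decomposition remains a path.

Each graph vertex becomes a counter, whose support is the set of nodes containing it. An option labels the vertices of the bag, and states record the labels of shared vertices. The cost of choosing or deleting a vertex is charged at one fixed node of its support.

*Min Stable Cut.* Discard edges of weight zero, and let $d(v)$ be the weighted degree of $v$. The labels are the two sides. If the edge $uv$ of the node is cut, the option costs $w(uv)$. Otherwise it places loads $2w(uv)/d(u)$ on $u$ and $2w(uv)/d(v)$ on $v$. Feasible solutions are exactly the stable cuts. A load of at most $1+\varepsilon$ on $v$ means that weight at least $(1-\varepsilon)d(v)/2$ is cut at $v$.

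*Bounded Degree Deletion.* Labels say which vertices are deleted. An edge that survives places load $1/\Delta$ on both its ends.

*Capacitated Vertex Cover.* Labels say which vertices are chosen. The option assigns the edge of the node to a chosen end $v$ of positive capacity, with load $1/\operatorname{cap}(v)$.

*Capacitated Dominating Set.* Labels again say which vertices are chosen. For each unchosen vertex $u$ of the bag, the option also points either to the node itself or to an adjacent node containing $u$. States enforce that each tree edge in the support of $u$ is pointed across by exactly one of its ends. By counting edges, exactly one node then points to itself. The graph edge of that node must join $u$ to a chosen vertex $v$ of positive capacity, which receives load $1/\operatorname{cap}(v)$.

*Graph Balancing.* For a target $\tau$, the option orients the edge and loads its tail with the edge's weight divided by $\tau$. Binary search finds an integer $\tau$ for which the algorithm succeeds, while $\tau-1$ is known to be infeasible. This $\tau$ is at most the optimum.

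In every case, $k$ is the bag size and each node has $2^{O(k)}$ options. Apply Theorem 1 or Theorem 5. ∎

Relaxing stability in the first item is necessary. In the reduction of [L26, Theorem 3], the optimum of a No instance is twice the target value. So, for exactly stable cuts, any ratio below 2 is NP-hard on graphs of vertex cover number 2.

**Corollary 12.** *There are deterministic algorithms for the following tasks.*

1. *Approximate the minimum makespan on $m$ unrelated machines within $1+\varepsilon$, in time $(1/\varepsilon)^{O(m)}$ times a polynomial.*
2. *Given a digraph with nonnegative integer costs, $k$ nonnegative length functions and $k$ positive budgets, find an $s$–$t$ path that exceeds each budget by a factor of at most $1+\varepsilon$. Its cost is at most that of any path respecting all budgets. If no path respects them, the algorithm may instead report this. The time is $(1/\varepsilon)^{O(k)}$ times a polynomial.*

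*Proof.* For scheduling, use a path with one node per job, one option per machine and one counter per machine. Search for the target as in Graph Balancing.

For paths in an $N$-vertex digraph, use $N-1$ nodes. An option is an arc or a free stay at $t$. States force the options to form a walk from $s$ to $t$. Use one counter per budget, and delete cycles from the resulting walk. ∎

## 6 Lower Bounds

We now show that the running time of Theorem 1 has the right form. The reduction is a standard encoding of vertices by digits. See Molter [M26] for a study of running-time lower bounds under the same assumption.

**Theorem 13.** *Let $s$ be a positive, computable, nondecreasing and unbounded function. Unless FPT = W[1], Budgeted Labeling on paths has*

1. *no $\frac12$-approximation running in time $2^{k/s(k)}I^{O(1)}$;*
2. *no $\varepsilon$-approximation, with $\varepsilon$ part of the input, running in time $2^{O(k)}(1/\varepsilon)^{k/s(k)}I^{O(1)}$.*

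*Proof.* Take an instance of Multicolored Clique with $r\ge3$ colors and $N$ vertices. For an integer $q\ge2$, name each vertex by $L=\lceil\log N/\log q\rceil$ digits in $\{0,\dots,q-1\}$. Build a path with one node for each pair of colors. Its options are the edges between those colors. All costs are zero and all states are equal.

For each color, consider consecutive nodes $t,t'$ among the $r-1$ nodes that involve it. For each digit position, create two counters supported on the whole path. Suppose the options at $t$ and $t'$ name vertices of this color with digits $a$ and $a'$ in that position.

- The first counter receives $a/(q-1)$ at $t$ and $1-a'/(q-1)$ at $t'$.
- The second receives $1-a/(q-1)$ at $t$ and $a'/(q-1)$ at $t'$.

Both totals equal 1 if $a=a'$. Otherwise one of them exceeds $1+1/q$. Hence a $(1/q)$-approximation decides whether a multicolored clique exists. The width satisfies $L\le k\le2r^2L$.

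Use $q=2$ for the first statement and $q=2^{r^2}$ for the second. If $s(k)<r^2$, then $k$, and hence $N$, is bounded by a computable function of $r$, and we use brute force.

Otherwise, the first running time is at most $2^{2L}I^{O(1)}=N^{O(1)}$. In the second case $k\le2\log N+2r^2$, so the time is $2^{O(k)}I^{O(1)}=2^{O(r^2)}N^{O(1)}$. In both cases Multicolored Clique is fixed-parameter tractable. ∎

For Min Stable Cut itself, a matching bound follows from [L26, Lemma 8]. Given an integer $d$, that lemma turns a 3-Set Splitting instance with $N$ elements into an equivalent Min Stable Cut instance. The new instance has a path decomposition of width $O(N/d)$ and integer weighted degrees at most $2^{O(d)}$.

For a suitable $\varepsilon=2^{-\Theta(d)}$, every $\varepsilon$-almost stable cut of that instance is stable. A scheme with time $(1/\varepsilon)^{c\cdot\mathrm{pw}}n^{O(1)}$ would therefore solve 3-Set Splitting in time $2^{O(cN)}$ times a polynomial. Under the Exponential Time Hypothesis, $c$ cannot be arbitrarily small. A refutation of that hypothesis has recently been claimed (see [DL26]), which is why we base Theorem 13 on FPT ≠ W[1].

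## 7 Conclusions

Along a path, a constant number of bits per active counter and $O(\log n)$ shared bits suffice to enforce all packing constraints up to any fixed error. This gives the optimal form of the running time for pathwidth.

For treewidth, a factor $\log\log\mathrm{tw}$ remains in the exponent. It comes from storing the claims of young groups and the weights of old groups. We leave open whether dependence $(1/\varepsilon)^{O(\mathrm{tw})}$ is possible. It would also be interesting to extend the two games to the clique-width schemes of [L14] and to the logic of [DGH23].

## References

- [B91] J. Beck. An algorithmic approach to the Lovász local lemma I. *Random Structures & Algorithms*, 1991.
- [BH98] H. L. Bodlaender and T. Hagerup. Parallel algorithms with optimal speedup for bounded treewidth. *SIAM J. Comput.*, 1998.
- [BLR25] É. Bamas, S. Li and L. Rohwedder. Randomized rounding over dynamic programs. arXiv:2511.03490.
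- [C92] A. Condon. The complexity of stochastic games. *Inf. Comput.*, 1992.
- [CFK+15] M. Cygan, F. V. Fomin, Ł. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk and S. Saurabh. *Parameterized Algorithms*. Springer, 2015.
- [DGH23] J. Dreier, R. Ganian and T. Hamm. Approximate evaluation of quantitative second order queries. arXiv:2305.02056.
- [DL26] F. Dias and Y. Lima. Limits and constants of OpenAI's claimed ETH refutation. arXiv:2611.00517.
- [FS92] U. Feige and A. Shamir. Multi-oracle interactive protocols with constant space verifiers. *J. Comput. Syst. Sci.*, 1992.
- [HKMOS09] N. Halman, D. Klabjan, M. Mostagir, J. Orlin and D. Simchi-Levi. A fully polynomial-time approximation scheme for single-item stochastic inventory control with discrete demand. *Math. Oper. Res.*, 2009.
- [JP01] K. Jansen and L. Porkolab. Improved approximation schemes for scheduling unrelated parallel machines. *Math. Oper. Res.*, 2001.
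- [L14] M. Lampis. Parameterized approximation schemes using graph widths. *ICALP*, 2014. arXiv:1311.2466.
- [L26] M. Lampis. Minimum stable cut and treewidth. *Discrete Math. Theor. Comput. Sci.* 28:2, 2026. arXiv:2104.13097.
- [LXZ24] S. Li, C. Xu and R. Zhang. Polylogarithmic approximations for robust s-t path. *ICALP*, 2024.
- [M26] H. Molter. Running-time lower bounds under FPT ≠ W[1]. arXiv:2611.26080.
- [M78] R. Morris. Counting large numbers of events in small registers. *Commun. ACM*, 1978.
- [PST95] S. Plotkin, D. Shmoys and É. Tardos. Fast approximation algorithms for fractional packing and covering problems. *Math. Oper. Res.*, 1995.
- [R88] P. Raghavan. Probabilistic construction of deterministic algorithms: approximating packing integer programs. *J. Comput. Syst. Sci.*, 1988.
- [W87] A. Warburton. Approximation of Pareto optima in multiple-objective, shortest-path problems. *Oper. Res.*, 1987.
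- [Y95] N. E. Young. Randomized rounding without solving the linear program. *SODA*, 1995.
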